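\documentclass[12pt]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\mA}{\mathbf A}
\newcommand{\bA}{\mathbb A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}

\title{Homogenization of a Navier--Stokes-type system whose microstructure moves with the fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We homogenize a Navier--Stokes-type system in which a rapidly oscillating constitutive law is transported by the unknown velocity. For random layered media of arbitrary contrast we prove, in every dimension and globally in time, that all limit points of weak solutions solve a closed system for an anisotropic fluid with a director. For general media we identify the effective stress along almost every particle path by means of an evolving cell problem, for as long as this problem has a solution with bounded strain rate and pressure. This also gives local in time convergence for every periodic H\"older continuous viscosity.
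\end{abstract}

\section{Introduction}

The viscosity of an emulsion, a finely layered melt or an electrorheological mixture varies on a scale much smaller than that of the flow. In the homogenization of such fluids the microstructure is usually attached to the points of space, as in the periodic theory of Zhikov \cite{Zh} and the random theory of Piatnitski and Zhikov \cite{PZ}. If the heterogeneity belongs to the material, however, the flow carries it along and distorts it. The equations then read
\begin{equation}\label{ns}
\left\{
\begin{array}{l}
\displaystyle
\partial_tu^\eps-\dv A\Big(\frac{Y^\eps}{\eps},Du^\eps\Big)+\dv(u^\eps\otimes u^\eps)+\nabla\pi=f\quad\hbox{in }G\times(0,T),\\[3mm]
\dv u^\eps=0,\qquad \partial_tY^\eps+(u^\eps\cdot\nabla)Y^\eps=0,\\[2mm]
u^\eps|_{\partial G}=0,\qquad u^\eps|_{t=0}=u_0,\qquad Y^\eps|_{t=0}=Y_0 .
\end{array}\right.
\end{equation}
Here $u^\eps$ is the velocity, $Du^\eps$ is its symmetric gradient, and $Y^\eps(t,x)$ is the label of the particle that occupies the point $x$ at time $t$. The model case $A(z,\xi)=2\nu(z)\xi$ describes a fine mixture of Newtonian fluids of equal density without surface tension.

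Our aim is to find the constitutive law of the mixture as $\eps\to0$. A displacement of order $\eps$ changes the coefficients of (\ref{ns}) by a quantity of order one, whereas $u^\eps$ is controlled only in the energy space. The medium does not remain periodic or statistically homogeneous, and the flow could conceivably create oscillations on new scales.

We obtain three results. Theorem \ref{t-gen} concerns arbitrary media. It compares the limit stress along almost every particle path with the mean stress in a flow of the microstructure driven by the macroscopic velocity gradient. Theorem \ref{t-lay} concerns random layered media. It states that every limit point of $u^\eps$ solves a closed system for the velocity and the normal to the layers. No regularity of the solutions and no smallness of the data, the time interval or the contrast is needed. Theorem \ref{t-per} concerns periodic viscosities, for which the limit is a fluid with memory. Throughout, $A$ is strongly monotone and has linear growth; the variable exponents of \cite{PZ} are not treated.

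Existence for Newtonian mixtures with fixed $\eps$ is classical \cite{NP,PL}. Transported oscillations have been homogenized in one-dimensional compressible flows \cite{Se,BH}. In higher dimensions the closest works known to us are \cite{AMY} and \cite{Sa}, on Stokes flows with oscillating viscosity. The latter supplements the averaged system by a transport equation for the $H$-measure, which in general determines effective coefficients only to second order in the contrast. For suspensions, the effective viscosity of a given configuration is derived in \cite{DG}, and the dilute dynamics in \cite{HS}. Our limit system for layers is of the type proposed by Ericksen \cite{Er} and used for layered rock in \cite{MDMH}. We know of no earlier theorem that derives a closed limit system from weak solutions of (\ref{ns}) with $d\ge2$ and contrast of order one.

The proof combines the oscillating test functions of Murat and Tartar \cite{Ta} with the maximal function estimates for Sobolev flows of Crippa and De Lellis \cite{CDL}. We measure, in a Lipschitz sense and off a small set of particles, how far the true flow is from the ideal flow of the microstructure. This distance controls the error in the velocity gradient, which in turn controls its growth. Closing a Gronwall inequality for a defect along trajectories is an idea familiar from the work of Lions and Masmoudi \cite{LM}.

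\section{Problem setup}

Let $G\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $Q_T=G\times(0,T)$. We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv P)_i=\partial_jP_{ij}$. The symmetric part of a matrix $\Xi$ is $\Xi^s$, and $\mathbf M$ is the space of symmetric traceless matrices. We assume the following.
\begin{itemize}
\item[{\bf h1.}] $A:\R^d\times\mathbf M\to\mathbf M$ is measurable in $z$, and $A(z,0)=0$.
\item[{\bf h2.}] $(A(z,\xi)-A(z,\zeta))\cdot(\xi-\zeta)\ge c_0|\xi-\zeta|^2$ with $c_0>0$.
\item[{\bf h3.}] $|A(z,\xi)-A(z,\zeta)|\le c_1|\xi-\zeta|$.
\end{itemize}
For a traceless matrix $\Xi$ we put $A(z,\Xi)=A(z,\Xi^s)$.

Particles are labelled by the points $y$ of a bounded open set $G_0$. Their initial placement $X_0=Y_0^{-1}:G_0\to G$ is a measure preserving bijection, up to null sets, which near almost every point is of class $C^1$ with $\det\nabla X_0=1$. The basic case is $X_0(y)=y$. Other choices describe microstructures that are curved from the start.

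Let $\tau_s$, $s\in\R$, be an ergodic measure preserving dynamical system on a probability space $(\Omega,\mathcal F,\mathbf P)$, with expectation $\mathbf E$. Let $\mA(\omega,\xi)$ satisfy {\bf h1}--{\bf h3} with $\omega$ in place of $z$. A {\it random layered medium} is a medium of the form
\begin{equation}\label{layer}
A(z,\xi)=\mA(\tau_{z\cdot e}\,\omega,\xi),
\end{equation}
where $e$ is a fixed unit vector.

\subsection{Functional spaces and flows}

Let $H$ and $V$ be the closures, in $L^2$ and $H^1_0$, of the space $C^\infty_{0,\rm sol}(G)$ of solenoidal test fields. Their elements are extended by zero. We fix $u_0\in H$ and $f\in L^2(Q_T)$.

The next statement is taken from \cite{DL,CDL}.

\begin{lemma}\label{l-flow}
Each $u\in L^2(0,T;V)$ has a flow $X$, unique up to null sets, with the following properties. For a.e.\ $y\in G_0$ the curve $X(\cdot,y)$ is an absolutely continuous solution of
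$$\dot X=u(t,X),\qquad X(0,y)=X_0(y).$$
For every $t$ the map $X(t,\cdot):G_0\to G$ preserves measure and has, up to null sets, an inverse $Y(t,\cdot)$. If $u_k$ is bounded in $L^2(0,T;V)$ and $u_k\to u$ in $L^2(Q_T)$, then $\max_t|X_k-X|\to0$ in measure.
\end{lemma}

Almost every trajectory stays in the open set $G$, since $|u|/{\rm dist}(\cdot,\partial G)$ is integrable by Hardy's inequality. For bounded $b$ the function $b(Y)$ solves $\partial_tb(Y)+\dv(b(Y)u)=0$. Approximating $g$ by continuous functions, we also obtain
\begin{equation}\label{comp}
g(X_k)\to g(X)\quad\hbox{in }L^r\quad\hbox{for every }g\in L^r,\ 1\le r<\infty,
\end{equation}
both at a fixed time and in space-time.

Let $\cM$ be the spatial maximal operator, and let $\cM_\rho$ be its restriction to radii at most $\rho$. For a Sobolev function $w$ and for $x,x'$ outside a null set,
\begin{equation}\label{haj}
|w(x)-w(x')|\le C_d|x-x'|\big(\cM_\rho|\nabla w|(x)+\cM_\rho|\nabla w|(x')\big)\quad\hbox{if }|x-x'|\le\rho .
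\end{equation}
If $w$ is defined on a ball $B$, the same inequality holds in $B$ with $\cM({\bf 1}_B|\nabla w|)$; see \cite{Ha,CDL}.

Given $u^\eps\in L^2(0,T;V)$, with flow $X^\eps$ and inverse flow $Y^\eps$, we set
$$
A^\eps(\xi)=A(Y^\eps(t,x)/\eps,\xi),\qquad S^\eps=A^\eps(Du^\eps).
$$
We call $u^\eps$ a {\it weak solution} of (\ref{ns}) if
\begin{itemize}
\item[(i)] for all $\varphi\in C^\infty_{0,\rm sol}(G)$ and all $t\in[0,T]$,
$$
\int_G(u^\eps(t)-u_0)\cdot\varphi\,dx+\int_{Q_t}(S^\eps-u^\eps\otimes u^\eps)\cdot D\varphi=\int_{Q_t}f\cdot\varphi ;
$$
\item[(ii)] $u^\eps$ is weakly continuous on $[0,T]$ with values in $H$;
\item[(iii)] for all $t\in[0,T]$,
$$
\frac12\|u^\eps(t)\|_{L^2}^2+\int_{Q_t}S^\eps\cdot Du^\eps\le\frac12\|u_0\|_{L^2}^2+\int_{Q_t}f\cdot u^\eps .
$$
\end{itemize}

\begin{thm}\label{t-ex}
For every $\eps>0$ problem {\rm(\ref{ns})} has a weak solution.
\end{thm}

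For Newtonian laws this goes back to \cite{NP,PL}. A short proof in the present generality is included in Section \ref{s-cc}. From now on $u^\eps$ is an arbitrary family of weak solutions.

\section{Homogenization}

By (iii), $u^\eps$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and hence in $L^{2+4/d}(Q_T)$. Fix $q\in(1,1+2/d)$. By the Aubin--Lions lemma, every sequence $\eps\to0$ has a subsequence along which
\begin{equation}\label{conv}
\begin{array}{c}
u^\eps\to u\ \hbox{ in }L^2(Q_T),\qquad u^\eps(t)\wto u(t)\ \hbox{ in }H\hbox{ for all }t,\\[1mm]
u^\eps\otimes u^\eps\to u\otimes u\ \hbox{ in }L^q(Q_T),\qquad
\nabla u^\eps\wto\nabla u,\quad S^\eps\wto S\ \hbox{ in }L^2(Q_T).
\end{array}
\end{equation}
We call $(u,S)$ a {\it limit point}. Clearly it satisfies (i) and (ii). The following lemma is proved in Section \ref{s-cc}.

\begin{lemma}\label{l-lim}
Every limit point satisfies {\rm(iii)}, and almost everywhere
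$$
c_0|Du|^2\le S\cdot Du,\qquad |S|\le c_1^2c_0^{-1}|Du| .
$$
\end{lemma}

It remains to determine $S$. Let $X$ be the flow of $u$. The histories experienced by the particle $y$ are
$$
L_y(t)=\nabla u(t,X(t,y)),\qquad S_y(t)=S(t,X(t,y)).
$$
Both belong to $L^2(0,T)$ for a.e.\ $y$.

We say that $b\in L^\infty(\R^d)$ has the {\it mean value} $\langle b\rangle$ if $b(\cdot/\eps)$ converges weakly-$*$ to the constant $\langle b\rangle$. Such functions form a closed subspace of $L^\infty$. A change of variables and (\ref{comp}) show that
\begin{equation}\label{mean}
b(Y^\eps(t,\cdot)/\eps)\wto\langle b\rangle\quad\hbox{in }L^2(G)\hbox{ for every }t.
\end{equation}

The role of the cell problem is played by the inertialess motion of the infinite medium, written in material coordinates $z$.

\begin{definition}
A {\it cell flow} on $[0,T_1]$, $T_1\le T$, is a pair
$$
F\in C^1([0,T_1];L^\infty(\R^d;\R^{d\times d})),\qquad \Pi\in C([0,T_1];L^\infty(\R^d))
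$$
such that $F(0)$ is a constant matrix and, for every $t$:
\begin{itemize}
\item $F=\nabla_z\Phi$ with $\Phi(t,0)=0$, and $\det F=1$;
\item $\dv_z(\Sigma\cof F)=0$, where $\Sigma=A(z,\Xi)-\Pi I$ and $\Xi=\dot FF^{-1}$;
\item $F$ and $\Sigma\cof F$ have mean values.
\end{itemize}
We put $\Lambda(t)=\|\Xi(t)\|_{L^\infty}+\|\Pi(t)\|_{L^\infty}$. The {\it size} of the cell flow is the number $|F(0)|+\|\Lambda\|_{L^2(0,T_1)}$.
\end{definition}

Thus $\Phi$ is the deformation, $\Xi$ is the velocity gradient and $\Sigma$ is the total stress. Note that $\Xi$ is traceless and $|\Sigma|\le C\Lambda$.

\begin{lemma}\label{l-cell}
For any cell flow the mean values
$$
L(t)=\langle\Xi\rangle,\qquad\langle\Sigma\rangle,\qquad\sigma(t)=\langle A(\cdot,\Xi)\rangle
$$
exist. The gradient field $(\Xi-L)F$ and the divergence-free field $(\Sigma-\langle\Sigma\rangle)\cof F$ have mean value zero. If the size is at most $N$, then $\Phi(t,\cdot)$ is a homeomorphism of $\R^d$, and it and its inverse are Lipschitz with a constant $\ell=\ell(d,T,N)\ge1$.
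\end{lemma}

\begin{proof}
The field $\dot F$ has a mean value, being a uniform limit of difference quotients. By weak continuity of minors, $\langle\cof F\rangle=\cof\langle F\rangle$ and $\det\langle F\rangle=1$. The div-curl lemma, applied to $\Xi=\dot F(\cof F)^T$ and $\Sigma=(\Sigma\cof F)F^T$, gives
$$
L=\langle\dot F\rangle\langle F\rangle^{-1},\qquad \langle\Sigma\rangle=\langle\Sigma\cof F\rangle\langle F\rangle^T .
$$
This proves the first two assertions, $\sigma$ being the traceless part of $\langle\Sigma\rangle$.

From $\dot F=\Xi F$ we get $|F|,|F^{-1}|\le\ell$. If $\Phi(s,\cdot)$ is a bi-Lipschitz homeomorphism, its inverse is therefore $\ell$-Lipschitz. Then $\Phi(t,\cdot)$ is such a homeomorphism as soon as $\|F(t)-F(s)\|_{L^\infty}<1/\ell$. Finitely many steps from $s=0$ complete the proof.
\end{proof}

We can now state the general result.

\begin{thm}\label{t-gen}
Assume {\bf h1}--{\bf h3}, and let $(u,S)$ be a limit point. For almost every $y\in G_0$ the following holds. For every $T_1\le T$ and every cell flow on $[0,T_1]$ of size at most $N$,
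\begin{equation}\label{main}
\|S_y-\sigma\|_{L^2(0,T_1)}\le C\big(\|L_y-L\|_{L^2(0,T_1)}+|\nabla X_0(y)-F(0)|\big),
\end{equation}
where $C=C(d,c_0,c_1,T,N)$.
\end{thm}

Consequently $S_y$ is determined whenever $L_y$ is a limit of histories $L$ of cell flows of bounded size with $F(0)=\nabla X_0(y)$. We show next that in a layered medium every history has this property.

For a unit vector $n$ put $P_n=I-n\otimes n$. Given $\xi\in\mathbf M$, we look for a random vector $a(\omega)$ such that
\begin{equation}\label{cellpb}
a\cdot n=0,\qquad \mathbf Ea=0,\qquad P_n\mA(\omega,\xi+a\otimes n)n\ \hbox{ does not depend on }\omega .
\end{equation}

\begin{lemma}\label{l-a}
Problem {\rm(\ref{cellpb})} has a unique solution $a=a(\omega,n,\xi)$. Uniformly in $\omega$, it is Lipschitz in $\xi$, locally Lipschitz in $(n,\xi)$, and satisfies $|a|\le C|\xi|$.
\end{lemma}

\begin{proof}
Consider the map of $\R^d$ into itself
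$$
a\mapsto P_n\mA(\omega,\xi+P_na\otimes n)n+(a\cdot n)n .
$$
It is Lipschitz and strongly monotone, uniformly in $(\omega,n,\xi)$, because $|(P_na\otimes n)^s|^2=|P_na|^2/2$. It is also Lipschitz in $\xi$ and locally Lipschitz in $(n,\xi)$. The inverse map $\varsigma\mapsto a$ and its expectation inherit these properties. Hence exactly one $\varsigma\in\R^d$ gives $\mathbf Ea=0$. Since $a\cdot n=\varsigma\cdot n$, this $a$ is orthogonal to $n$. Finally, $a=0$ for $\xi=0$.
\end{proof}

The effective stress is defined by
$$
A^{\rm eff}(n,\xi)=\mathbf E\,\mA\big(\omega,\xi+a(\omega,n,\xi)\otimes n\big).
$$
It is continuous, and it is Lipschitz in $\xi$. Apply the Birkhoff theorem to a countable dense set of pairs $(n,\xi)$ and use Lemma \ref{l-a}. This gives a set $\Omega_0$ of full probability with the following property. For $\omega\in\Omega_0$ and for {\it all} $(n,\xi)$, the realizations of $a$ and of $\mA(\cdot,\xi+a\otimes n)$ have mean values $0$ and $A^{\rm eff}(n,\xi)$.

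\begin{lemma}\label{l-lam}
Let $\omega\in\Omega_0$, let $\det F_0=1$, and let $L$ be a continuous traceless matrix function on $[0,T]$. Let $n$ solve
\begin{equation}\label{dir}
\dot n=-P_nL^Tn,\qquad n(0)=F_0^{-T}e/|F_0^{-T}e| .
\end{equation}
Then the medium {\rm(\ref{layer})} has a cell flow with
$$
F(0)=F_0,\qquad\langle\Xi\rangle=L,\qquad\sigma=A^{\rm eff}(n,L^s),\qquad\Lambda\le C|L| .
$$
\end{lemma}

\begin{proof}
Let $\dot{\bar F}=L\bar F$, $\bar F(0)=F_0$, and put $g=\bar F^{-T}e$. Then $\dot g=-L^Tg$ and $n=g/|g|$. Write $a=a(\tau_{z\cdot e}\omega,n(t),L^s(t))$, and define $b(t,z\cdot e)$ by
$$
\dot b=Lb+a/|g|,\qquad b(0)=0 .
$$
Then $b$ is bounded, $\langle b\rangle=0$, and $b\cdot g=0$, since $(b\cdot g)\dot{}=a\cdot n=0$. The field
$$
F=\bar F+b\otimes e=(I+b\otimes g)\bar F
$$
is a gradient. It satisfies $\det F=1$, $\cof F=(I-g\otimes b)\bar F^{-T}$ and $F^Tg=e$. Hence
$$
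\dot F=LF+a\otimes e/|g|=(L+a\otimes n)F,
$$
that is, $\Xi=L+a\otimes n$.

Put $\Pi=A(z,\Xi)n\cdot n$. By (\ref{cellpb}), $\Sigma g$ does not depend on $z$. Therefore
$$
\Sigma\cof F=\Sigma\bar F^{-T}-\Sigma g\otimes\bar F^{-1}b
$$
has a mean value. This field depends on $z$ only through $z\cdot e$, and $(\Sigma\cof F)e=\Sigma g$ is constant. So it is divergence free. The remaining assertions follow from Lemma \ref{l-a} and the choice of $\Omega_0$.
\end{proof}

The homogenized problem for the velocity $u$ and a unit vector field $n$ is
\begin{equation}\label{eff}
\left\{
\begin{array}{l}
\partial_tu-\dv A^{\rm eff}(n,Du)+\dv(u\otimes u)+\nabla\pi=f,\qquad\dv u=0,\\[2mm]
\partial_tn+(u\cdot\nabla)n=-(I-n\otimes n)(\nabla u)^Tn,\\[2mm]
u|_{\partial G}=0,\qquad u|_{t=0}=u_0,\qquad n|_{t=0}=(\nabla Y_0)^Te/|(\nabla Y_0)^Te| .
\end{array}\right.
\end{equation}
A weak solution is a pair $(u,n)$ such that $u\in L^2(0,T;V)$ satisfies (i)--(iii) with the stress $A^{\rm eff}(n,Du)$, and the Cauchy problem for $n$ holds in the sense of distributions. Our main homogenization result is the following.

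\begin{thm}\label{t-lay}
Let $A$ be a random layered medium, and let $\omega\in\Omega_0$. For any $T$, $u_0$, $f$ and any family of weak solutions of {\rm(\ref{ns})}, every limit point $(u,S)$ satisfies $S=A^{\rm eff}(n,Du)$, where $(u,n)$ is a weak solution of {\rm(\ref{eff})}. In particular, {\rm(\ref{eff})} has a global weak solution.
\end{thm}

\begin{proof}
Take $y$ for which Theorem \ref{t-gen} holds and $L_y\in L^2(0,T)$. Let $n_y$ solve (\ref{dir}) with $L=L_y$ and $F_0=\nabla X_0(y)$. Choose continuous traceless $L^k\to L_y$ in $L^2(0,T)$. The cell flows of Lemma \ref{l-lam} have bounded size, and their directors converge uniformly to $n_y$. So their stresses converge to $A^{\rm eff}(n_y,L_y^s)$ in $L^2(0,T)$. By (\ref{main}) this limit is $S_y$.

Define $n(t,X(t,y))=n_y(t)$. Multiply (\ref{dir}) by $\phi(t,X(t,y))$, where $\phi$ is a test function, and integrate in $t$ and $y$. This gives the equation for $n$ with its initial condition. The energy inequality is contained in Lemma \ref{l-lim}.
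\end{proof}

\begin{remark}
The law $A^{\rm eff}(e,\cdot)$ is the homogenized law of the medium held at rest. It is the rotation of $n$ that a model with frozen coefficients misses. System (\ref{eff}) is deterministic, but we do not know that its weak solutions are unique, so the limit points may depend on $\omega$.
\end{remark}

\section{Compensated compactness along trajectories}\label{s-cc}

We fix a subsequence for which (\ref{conv}) holds. Place $\overline G$ inside an open cube, and regard the cube as a torus $\T$. The first lemma removes the concentrations of $\nabla u^\eps$.

\begin{lemma}\label{l-dec}
Along a further subsequence there exist solenoidal fields $v^\eps\in L^2(0,T;H^1(\T))$ and matrix fields $\Theta^\eps$ with the following properties.
\begin{itemize}
\item[\rm(a)] $v^\eps\to0$ and $\Theta^\eps\wto0$ in $L^2$, and $|\nabla v^\eps|^2+|\Theta^\eps|^2$ is uniformly integrable.
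\item[\rm(b)] $\nabla(u^\eps-u-v^\eps)\to0$ in $L^q(Q_T)$, and $A^\eps(\nabla u+\nabla v^\eps)-S-\Theta^\eps\to0$ in $L^2(Q_T)$.
\item[\rm(c)] $\Theta^\eps\cdot\nabla v^\eps\wto0$ in $L^1$. Moreover, $\Theta^\eps\cdot\nabla\psi^\eps\wto0$ in $L^1(\T\times(0,T_1))$ whenever $\dv\psi^\eps=0$ and $\psi^\eps\wto0$ in $H^1(\T\times(0,T_1))$.
\end{itemize}
\end{lemma}

\begin{proof}
Denote by $\mathcal Sg$ the solution on $\T$ of
$$
\partial_tv-\Delta v+\nabla\pi=\dv g,\qquad\dv v=0,\qquad v(0)=0 .
$$
By the Marcinkiewicz multiplier theorem, the maps $g\mapsto\nabla\mathcal Sg$ and $g\mapsto\pi$ are bounded in $L^r$ for $1<r<\infty$.

The fields $g^\eps=S^\eps-S-\nabla(u^\eps-u)$, extended by zero, tend to zero weakly in $L^2$. By the biting lemma (see \cite{FMP}), along a subsequence we can set $g^\eps$ equal to zero on sets of vanishing measure so that the resulting fields $\hat g^\eps$ have uniformly integrable squares. Then $g^\eps-\hat g^\eps\to0$ in $L^q$. Put
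$$
v^\eps=\mathcal S\hat g^\eps,\qquad\Theta^\eps=\hat g^\eps+\nabla v^\eps .
$$
Then
\begin{equation}\label{veq}
\partial_tv^\eps-\dv\Theta^\eps+\nabla\pi^\eps=0,\qquad\pi^\eps\hbox{ bounded in }L^2 .
\end{equation}
Uniformly in $\eps$, the field $\hat g^\eps$ is the sum of a bounded field and a field that is small in $L^2$. So $\nabla v^\eps$ is the sum of a field bounded in $L^4$ and a field that is small in $L^2$. Together with the Aubin--Lions lemma this gives (a).

The field $\tilde v^\eps=\mathcal S(g^\eps-\hat g^\eps-u^\eps\otimes u^\eps+u\otimes u)$ tends to zero in $L^q(0,T;W^{1,q})$. The remainder $w^\eps=u^\eps-u-v^\eps-\tilde v^\eps$ solves the homogeneous Stokes system in $Q_T$ and tends to zero in $L^q(Q_T)$. Its curl solves the heat equation, and therefore tends to zero locally uniformly. Since $\dv w^\eps=0$, interior elliptic estimates give $\nabla w^\eps\to0$ in $L^q_{\rm loc}$.

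Thus $\nabla(u^\eps-u-v^\eps)\to0$ in measure on $Q_T$. It is bounded in $L^2$, so it converges in $L^q$. Next,
$$
S+\Theta^\eps=S^\eps+\hat g^\eps-g^\eps-\nabla(u^\eps-u-v^\eps).
$$
By {\bf h3}, the second expression in (b) tends to zero in measure. By (a), its square is uniformly integrable. This proves (b).

Test (\ref{veq}) with $\phi v^\eps$ and with $\phi\psi^\eps$, where $\phi$ is smooth and compactly supported in time. Every term except $\int\phi\,\Theta^\eps\cdot\nabla v^\eps$ and $\int\phi\,\Theta^\eps\cdot\nabla\psi^\eps$ is the product of a sequence bounded in $L^2$ with $v^\eps$ or $\psi^\eps$. These two sequences tend to zero in $L^2$. So the products in (c) tend to zero as distributions, and they are uniformly integrable by (a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-lim}]
By Lemma \ref{l-dec}, the nonnegative functions
$$
A^\eps(Du+Dv^\eps)\cdot(Du+Dv^\eps)
$$
converge weakly in $L^1$ to $S\cdot Du$. They dominate $c_0|Du+Dv^\eps|^2$ and $c_0c_1^{-2}|A^\eps(Du+Dv^\eps)|^2$, so the pointwise bounds follow by convexity. They differ from $S^\eps\cdot Du^\eps\ge0$ by a sequence that tends to zero in measure. Hence $\int_{Q_t}S\cdot Du\le\liminf\int_{Q_t}S^\eps\cdot Du^\eps$, which gives (iii).
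\end{proof}

\begin{proof}[Proof of Theorem \ref{t-ex}]
Fix $\eps$. Let $\mathcal P_k$ be the orthogonal projections in $V$ onto increasing finite-dimensional subspaces of $C^\infty_{0,\rm sol}(G)$ with dense union. Put $w_k(t)=\mathcal P_ku_k(t-1/k)$ for $t>1/k$, and $w_k(t)=0$ otherwise. Let $u_k$ solve (\ref{ns}) with the convective term $\dv(u_k\otimes w_k)$ and with labels $Y_k$ transported by $w_k$. On each successive interval of length $1/k$ this is a monotone parabolic problem with known coefficients. It has a solution that satisfies the energy equality \cite{JLL}.

Along a subsequence, $u_k$ and $w_k$ converge to the same $u$ in $L^2(Q_T)$, and $u_k\otimes w_k\to u\otimes u$ in $L^q$ for some $q\in(1,2)$. The proofs of Lemmas \ref{l-dec} and \ref{l-lim} therefore apply, with $A_k=A(Y_k/\eps,\cdot)$ in place of $A^\eps$. For bounded $b$ we have $b(Y_k)\wto b(Y)$ by (\ref{comp}), and the $L^2$ norms are equal, so the convergence is strong. Approximating $Du$ by simple functions, we get $A_k(Du)\to A(Y/\eps,Du)$ in $L^2$. Consequently
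$$
c_0|Dv_k|^2\le\big(A_k(Du+Dv_k)-A_k(Du)\big)\cdot\nabla v_k\wto0,
$$
and the limit stress is $A(Y/\eps,Du)$.
\end{proof}

\medskip
We now fix a cell flow on $[0,T_1]$ of size at most $N$. In the rest of this section, $C$ depends only on $d,c_0,c_1,T,N$, and $o(1)$ refers to $\eps\to0$. Attach the ideal fluctuations of the velocity gradient and of the stress to the true particles:
$$
Z^\eps=\Xi(t,Y^\eps/\eps)-L(t),\qquad R^\eps=\Sigma(t,Y^\eps/\eps)-\langle\Sigma\rangle(t).
$$
These fields are bounded by $C\Lambda$, and they tend weakly to zero by (\ref{mean}).

Let $\cQ$ be the orthogonal projection in $L^2(\T)$ onto the gradients of solenoidal vector fields. For $\phi\in H^1(\T;\R^d)$ we have
\begin{equation}\label{Q}
\|(I-\cQ)\nabla\phi\|_{L^2}=\|\dv\phi\|_{L^2},\qquad\|\cQ\nabla\phi\|_{L^2}^2=2\|(\cQ\nabla\phi)^s\|_{L^2}^2 .
\end{equation}
Let $\chi\in C_0^\infty([0,T_1]\times G)$, $0\le\chi\le1$, and define
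$$
\kappa^\eps(t)=\|(I-\cQ)(\chi Z^\eps)(t)\|_{L^2(\T)}+\|\cQ(\chi R^\eps)(t)\|_{L^2(\T)} .
$$
This quantity measures the failure of the transported fields to be compatible and in equilibrium. Below, $\|\cdot\|_t$ denotes the norm in $L^2(\T\times(0,t))$.

\begin{lemma}\label{l-en}
For every $t\le T_1$,
$$
\|\chi(\nabla v^\eps-Z^\eps)\|_t^2+\|\chi(S-\sigma)\|_t^2\le C\int_0^t(\kappa^\eps)^2ds+C\|\chi(\nabla u-L)\|_t^2+o(1).
$$
\end{lemma}

\begin{proof}
Put $w=\cQ(\chi\nabla v^\eps-\chi Z^\eps)$. This field is traceless and tends weakly to zero. By (\ref{Q}), $\cQ(\chi\nabla v^\eps)=\chi\nabla v^\eps+o(1)$ in $L^2$. We claim that
\begin{equation}\label{orth}
\int_0^t\!\!\int_\T\chi\Theta^\eps\cdot w\to0 .
\end{equation}

For the term with $v^\eps$ this is Lemma \ref{l-dec}(c). The function $\Xi-L$ is continuous in time with values in $L^\infty$. So it is a uniform limit of finite sums of terms $\theta(t)b(z)$, with $\theta$ smooth, $b$ bounded and $\langle b\rangle=0$. For one such term write
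$$
\cQ\big(\chi\theta\,b(Y^\eps/\eps)\big)=\nabla\psi^\eps,
$$
where $\psi^\eps$ is solenoidal and has zero average. Since $b(Y^\eps/\eps)$ is transported by $u^\eps$, the time derivative of $\chi\theta\,b(Y^\eps/\eps)$ is bounded in $L^2(0,T_1;H^{-1}(\T))$. Hence $\partial_t\psi^\eps$ is bounded in $L^2$, and $\psi^\eps\wto0$ in $H^1$. Lemma \ref{l-dec}(c) applies again, and (\ref{orth}) follows.

Set $\Delta^\eps=A^\eps(\nabla u+\nabla v^\eps)-A^\eps(L+Z^\eps)$. By Lemma \ref{l-dec}(b),
$$
\Delta^\eps=S-\langle\Sigma\rangle+\Theta^\eps-R^\eps-\Pi(t,Y^\eps/\eps)I+o(1)\quad\hbox{in }L^2(Q_{T_1}).
$$
Let $\beta=\|\kappa^\eps\|_{L^2(0,t)}+\|\chi(\nabla u-L)\|_t$. From (\ref{orth}) and $w=\cQ w$ we obtain
$$
\int_0^t\!\!\int_\T\chi\Delta^\eps\cdot w\le\beta\|w\|_t+o(1).
$$
The field $\zeta=\chi(\nabla u+\nabla v^\eps-L-Z^\eps)$ satisfies $\|\zeta-w\|_t\le\beta+o(1)$. Therefore {\bf h2} and {\bf h3} give
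$$
c_0\|\zeta^s\|_t^2\le\int_0^t\!\!\int_\T\chi\Delta^\eps\cdot\zeta\le\beta\|w\|_t+c_1\beta\|\zeta^s\|_t+o(1).
$$
By (\ref{Q}), $\|w\|_t\le\sqrt2(\|\zeta^s\|_t+\beta)+o(1)$. It follows that $\|w\|_t+\|\zeta\|_t\le C\beta+o(1)$, which bounds the first term in the lemma. The second is bounded in the same way, since $\Delta^\eps\wto S-\sigma$ and $|\chi\Delta^\eps|\le c_1|\zeta|$.
\end{proof}

Next we estimate $\kappa^\eps$ by the distance between the true flow and the ideal flow
$$\Phi^\eps(t,y)=\eps\Phi(t,y/\eps).$$

\begin{lemma}\label{l-geo}
Fix $t\le T_1$. For each $\eps$ let $K\subset G_0$ be a measurable set, and let $\tilde E:\R^d\to\R^d$ be a map with Lipschitz constant at most $1/(2\ell)$. Suppose that for $y\in K$
$$
X^\eps(t,y)=\Phi^\eps(t,y)+\tilde E(y),\qquad\chi(t,X^\eps(t,y))=1 .
$$
Then
$$
\kappa^\eps(t)^2\le C\Lambda(t)^2\Big(\int_K|\nabla\tilde E|^2dy+|\supp\chi(t,\cdot)|-|K|\Big)+o(1).
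$$
\end{lemma}

\begin{proof}
We omit $t$, and we may assume that $|K|>0$. The map $\tilde X=\Phi^\eps+\tilde E$ is an orientation preserving homeomorphism of $\R^d$. It and its inverse $\tilde Y$ are $2\ell$-Lipschitz. The sets $\tilde Y(G)$ lie in a fixed ball, because $\tilde X(K)\subset G$. Moreover, $\tilde Y=Y^\eps$ a.e.\ on $\tilde X(K)$, and
$$
|\supp\chi\setminus\tilde X(K)|=|\supp\chi|-|K| .
$$
Denote by $J$ the product of $\Lambda^2$ and the bracket in the statement. Below, the fields of the cell flow are evaluated at $y/\eps$.

Put $\psi=(\dot\Phi^\eps-L\Phi^\eps)\circ\tilde Y$. The function $\dot\Phi^\eps-L\Phi^\eps$ vanishes at the origin, and its gradient $(\Xi-L)F$ has mean value zero. So $\psi\to0$ uniformly on $G$. Its gradient is
$$
\nabla\psi=\big[(\Xi-L)F(F+\nabla\tilde E)^{-1}\big]\circ\tilde Y .
$$
Hence $|\nabla\psi-Z^\eps|$ is bounded by $C\Lambda|\nabla\tilde E|\circ\tilde Y$ on $\tilde X(K)$, and by $C\Lambda$ elsewhere in $G$. This gives
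$$
\|\nabla(\chi\psi)-\chi Z^\eps\|_{L^2}^2\le CJ+o(1).
$$
Since $Z^\eps$ is traceless, the same bound holds for $\|\dv(\chi\psi)\|_{L^2}^2$. By (\ref{Q}), it then holds for $\|(I-\cQ)(\chi Z^\eps)\|_{L^2}^2$.

For the stress, put $P=(\Sigma-\langle\Sigma\rangle)\cof F$ and take its Piola transform
$$
\tilde R=\big[P(\nabla\tilde X)^T/\det\nabla\tilde X\big]\circ\tilde Y .
$$
Since $\dv P=0$, we have $\dv\tilde R=0$. Since $\cof F\,F^T=I$, the preceding argument gives $\|\chi(\tilde R-R^\eps)\|_{L^2}^2\le CJ$. For $\phi\in C_0^\infty(G)$,
$$
\int_G\phi\,\tilde R\,dx=\int_{\R^d}\phi(\tilde X)\,P(\nabla\tilde X)^Tdy\to0 .
$$
Indeed, $\tilde X$ converges locally uniformly along subsequences, $P\wto0$ by Lemma \ref{l-cell}, and the div-curl lemma applies. Thus $\tilde R\wto0$ in $L^2(G)$.

Now let $\varphi\in H^1(\T;\R^d)$ have zero average, with $\|\nabla\varphi\|_{L^2}\le1$. Then
$$
\int\chi\tilde R\cdot\nabla\varphi=-\int\tilde R\cdot(\varphi\otimes\nabla\chi).
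$$
By the Rellich theorem, the right-hand side tends to zero uniformly in $\varphi$. Hence $\cQ(\chi\tilde R)\to0$ in $L^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-gen}]
It suffices to prove the following claim for a fixed cell flow and a fixed $\gamma>0$:
\begin{equation}\label{claim}
\|S_y-\sigma\|\le C\gamma\quad\hbox{for a.e. $y$ such that}\quad\|L_y-L\|+|\nabla X_0(y)-F(0)|<\gamma .
\end{equation}
The norms are those of $L^2(0,T_1)$. Indeed, for rational $T_1$ and integer $N$, the triples $(F(0),L,\sigma)$ of cell flows of size at most $N$ form a separable metric space. We apply (\ref{claim}) to a countable dense subset and to all rational $\gamma$. This gives (\ref{main}) off a single null set. Other values of $T_1$ follow by monotone convergence.

A number $\delta=\delta(d,T,N)\in(0,1/2)$ will be fixed in Step 3. For $\gamma>\delta$ the claim follows from $|S|\le C|Du|$ and $|\sigma|+|L|\le C\Lambda$. So let $\gamma\le\delta$. Null sets of labels are discarded without mention.

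\medskip\noindent
{\it Step 1. A tube of trajectories.}
Put $g_\rho=\cM_\rho|\nabla u-L|$. As $\rho\downarrow0$, these functions belong to $L^2(Q_{T_1})$ and decrease a.e.\ to $|\nabla u-L|$. Hence almost every point in (\ref{claim}) is, for some $\rho$, a density point of
$$
\mathcal Y_\rho=\big\{y:\ \|g_\rho(\cdot,X(\cdot,y))\|_{L^2(0,T_1)}<\gamma\big\}.
$$
Let $y_0$ be such a point. We may assume that it is a Lebesgue point of $y\mapsto\|S_y-\sigma\|^2$, and that $X_0$ is $C^1$ near $y_0$.

Let $B$ be a small ball centred at $y_0$ on which $|\nabla X_0-F(0)|<\gamma$. Choose a compact set $K\subset B\cap\mathcal Y_\rho$ with $|B\setminus K|\le\gamma^2|B|$. We shall prove that
\begin{equation}\label{goal}
\int_K\|S_y-\sigma\|^2dy\le C\gamma^2|B| .
\end{equation}
Shrinking $B$ then gives (\ref{claim}) at $y_0$.

Apply (\ref{haj}) to $u-Lx$ and use Gronwall's inequality. This gives
$$
|X(t,y)-X(t,y')|\le C|y-y'|\quad\hbox{for }y,y'\in K .
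$$
The use of (\ref{haj}) is legitimate, because for small $B$ this bound keeps the distance below $\rho/2$. So the tube
$$\mathcal T=\{(t,X(t,y)):\ t\in[0,T_1],\ y\in K\}$$
is a compact subset of $[0,T_1]\times G$, and its time sections have measure $|K|$. The integral of $|\nabla u-L|^2$ over $\mathcal T$ is at most $\gamma^2|K|$. Choose $\chi$ equal to $1$ near $\mathcal T$, with support so close to $\mathcal T$ that its time sections have diameter less than $\rho$ and
\begin{equation}\label{chi}
\int_0^{T_1}\Lambda^2\big(|\supp\chi(t,\cdot)|-|K|\big)dt+\|\chi(\nabla u-L)\|_{T_1}^2\le2\gamma^2|B| .
\end{equation}

\medskip\noindent
{\it Step 2. Removing exceptional particles.}
Where $\chi=1$, we have
$$
u^\eps=Lx+\chi v^\eps+r^\eps,\qquad r^\eps=(u-Lx)+\chi(u^\eps-u-v^\eps).
$$
Put $g^\eps=g_\rho+\cM|\nabla(\chi(u^\eps-u-v^\eps))|$. By Lemma \ref{l-dec}, $g^\eps\to g_\rho$ in $L^q(Q_{T_1})$. By (\ref{haj}), for $x,x'\in\supp\chi(t,\cdot)$,
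\begin{equation}\label{rem}
|r^\eps(t,x)-r^\eps(t,x')|\le C_d|x-x'|\big(g^\eps(t,x)+g^\eps(t,x')\big).
\end{equation}

Divide $[0,T_1]$ into intervals $I_j=[t_{j-1},t_j]$ of length $h$, where $t_j=jh$; in this notation $t_0=0$. Set
$$
\theta_j(y)=\int_{I_j}\big(\cM|\nabla u^\eps|(t,X^\eps(t,y))+\Lambda(t)\big)dt .
$$
By the Cauchy--Schwarz inequality and the energy bound, $\sum_j\|\theta_j\|^2_{L^2(B)}\le C'h$, with $C'$ independent of $\eps$ and $h$. We fix $h$ so small that
$$|\{y\in B:\max_j\theta_j(y)>\delta\}|\le\gamma^2|B|.$$

Let $K_0$, which depends on $\eps$, be the set of $y\in K$ such that
\begin{equation}\label{K0}
\chi(\cdot,X^\eps(\cdot,y))\equiv1,\qquad\int_0^{T_1}g^\eps(t,X^\eps(t,y))\,dt\le2\sqrt T\gamma,\qquad\max_j\theta_j(y)\le\delta .
\end{equation}
By Lemma \ref{l-flow} and (\ref{comp}), the first two conditions fail only on a subset of $K$ of measure $o(1)$. So $|B\setminus K_0|\le3\gamma^2|B|$ for small $\eps$.

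\medskip\noindent
{\it Step 3. Comparison of the flows.}
Put $E=X^\eps-\Phi^\eps$. We construct, one interval at a time, a function $m(t,y)$ on $[0,T_1]\times B$ which is nondecreasing in $t$, with $m(0,y)=0$. Setting
$$K_j=\{y\in K_0:\ m(t_{j-1},y)\le\delta\},$$
we require that
\begin{equation}\label{lip}
|E(t,y)-E(t,y')|\le C_1\big(m(t,y)+m(t,y')+\gamma\big)|y-y'|
\end{equation}
for $y,y'\in K_j$ and $t\le t_j$. Here $C_1=C_1(d,T,\ell)\ge1$ does not depend on $\delta$. At $t=0$ the inequality holds, since $E(0,y)=X_0(y)-F(0)y$.

Suppose that the construction has been carried out up to time $t_{j-1}$. Then $E(t_{j-1},\cdot)$ is $3C_1\delta$-Lipschitz on $K_j$. Apply (\ref{haj}) to $u^\eps$, and use $\theta_j\le\delta$ and Gronwall's inequality. For $t\in I_j$, the Lipschitz constant of $X^\eps(t,\cdot)-X^\eps(t_{j-1},\cdot)$ on $K_j$ is then at most $C_d(\ell+3C_1\delta)\delta$. That of $\Phi^\eps(t,\cdot)-\Phi^\eps(t_{j-1},\cdot)$ is at most $\ell\delta$. So $E(t,\cdot)$ is $C_2\delta$-Lipschitz on $K_j$ for all $t\in I_j$, with $C_2=C_2(d,\ell,C_1)$. We now fix $\delta$ so that $\sqrt d\,C_2\delta\le1/(2\ell)$.

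Extend each component of $E(t,\cdot)$ from $K_j$ to $\R^d$ by McShane's formula, taking zero if $K_j$ is empty. The extension $\tilde E$ is measurable in $t$ and $1/(2\ell)$-Lipschitz in $y$. For $t\in I_j$ put
$$
\tilde X=\Phi^\eps+\tilde E,\qquad W=L\tilde X+(\chi v^\eps)\circ\tilde X-\dot\Phi^\eps,
$$
$$
m(t,y)=m(t_{j-1},y)+\int_{t_{j-1}}^t\cM({\bf 1}_B|\nabla W|)(s,y)\,ds .
$$
Since $\tilde X$ is bi-Lipschitz, $W(t,\cdot)\in H^1(B)$ for a.e.\ $t$.

The sets $K_j$ decrease. So for $y\in K_j$ and a.e.\ $t\le t_j$ we have $\tilde X=X^\eps$ and
$$
\partial_tE(t,y)=W(t,y)+r^\eps(t,X^\eps(t,y)).
$$
Subtract these identities for $y$ and $y'$, and integrate from $0$ to $t$. Estimate the terms with $W$ by (\ref{haj}) on $B$. Estimate the terms with $r^\eps$ by (\ref{rem}), (\ref{K0}) and the bound $|X^\eps(s,y)-X^\eps(s,y')|\le2\ell|y-y'|$. This gives (\ref{lip}) up to time $t_j$, with a constant depending only on $d,T,\ell$. We take this constant for $C_1$, and the construction is complete.

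\medskip\noindent
{\it Step 4. The Gronwall inequality.}
Put
$$\eta^\eps(t)=\|m(t)\|^2_{L^2(B)}+\gamma^2|B| .$$
Let $t\in I_j$. At almost every point of $K_j$ the map $\tilde E(t,\cdot)$ is differentiable, $K_j$ has density one, and $m(t,\cdot)$ is approximately continuous. At such points (\ref{lip}) gives $|\nabla\tilde E|\le C(m+\gamma)$. By Chebyshev's inequality, $|K_0\setminus K_j|\le\delta^{-2}\|m(t)\|_{L^2(B)}^2$. Hence
\begin{equation}\label{small}
\|\nabla\tilde E(t)\|^2_{L^2(B)}+|B\setminus K_j|\le C\eta^\eps(t).
\end{equation}
Apply Lemma \ref{l-geo} to $K_j$ and $\tilde E(t,\cdot)$, and integrate in time. Since $\kappa^\eps$ is bounded, the terms $o(1)$ are dominated. Using (\ref{chi}), (\ref{small}) and Lemma \ref{l-en}, we obtain
\begin{equation}\label{en}
\|\chi(\nabla v^\eps-Z^\eps)\|_t^2+\|\chi(S-\sigma)\|_t^2\le C\gamma^2|B|+C\int_0^t\Lambda^2\eta^\eps ds+o(1).
\end{equation}

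Write $\nabla(\chi v^\eps)=\chi Z^\eps+\vartheta^\eps$, where $\vartheta^\eps=\chi(\nabla v^\eps-Z^\eps)+v^\eps\otimes\nabla\chi$. Then
$$
\nabla W=\big(L+\chi Z^\eps+\vartheta^\eps\big)\circ\tilde X\ (F+\nabla\tilde E)-\Xi F .
$$
On $K_j$ we have $(L+\chi Z^\eps)\circ\tilde X=\Xi(t,y/\eps)$, so the leading terms cancel. Therefore
$$
|\nabla W|\le C|\vartheta^\eps\circ\tilde X|+C\Lambda\big(|\nabla\tilde E|+{\bf 1}_{B\setminus K_j}\big)\quad\hbox{in }B .
$$
In particular, $\eta^\eps$ is bounded uniformly in $t$ and $\eps$. The $L^2$ bound for $\cM$, together with (\ref{small}), (\ref{en}) and $v^\eps\to0$, yields
$$
\eta^\eps(t)\le\gamma^2|B|+C\int_0^t\|\nabla W\|^2_{L^2(B)}ds\le C\gamma^2|B|+C\int_0^t\Lambda^2\eta^\eps ds+o(1).
$$
By Fatou's lemma and Gronwall's inequality, $\limsup_{\eps\to0}\eta^\eps(t)\le C\gamma^2|B|$ for all $t$. Now (\ref{en}) gives
$$\|\chi(S-\sigma)\|_{T_1}^2\le C\gamma^2|B| .$$
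Since $\chi=1$ on $\mathcal T$ and $X$ preserves measure, this implies (\ref{goal}).
\end{proof}

\section{Examples}

\noindent{\bf Example 1. Poisson layers.}

\medskip\noindent
Let a Poisson process divide the line into intervals, and assign to these intervals i.i.d.\ viscosities $\nu$ with values in a compact subset of $(0,\infty)$. For $\mA(\omega,\xi)=2\nu(\omega)\xi$, put $\bar\nu=\mathbf E\nu$ and $\nu_*=(\mathbf E\nu^{-1})^{-1}$. The solution of (\ref{cellpb}) is $a=2(\nu_*/\nu-1)P_n\xi n$, and
$$
A^{\rm eff}(n,\xi)=2\bar\nu\,\xi-2(\bar\nu-\nu_*)\big(n\otimes P_n\xi n+P_n\xi n\otimes n\big).
$$
The mixture resists shear along the layers with the harmonic mean viscosity, and stretching with the arithmetic mean. Theorem \ref{t-lay} applies equally to the regularized Bingham law
$$
\mA(\omega,\xi)=2\nu(\omega)\xi+k(\omega)\,\xi/\sqrt{1+|\xi|^2}
$$
with a bounded random yield parameter $k\ge0$.

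\bigskip
\noindent{\bf Example 2. Periodic viscosity.}

\medskip\noindent
Let $X_0(y)=y$ and $A(z,\xi)=2\nu(z)\xi$. Here $\nu>0$ belongs to the space $C^\varkappa$ of $\mathbb Z^d$-periodic H\"older functions, $0<\varkappa<1$. Let $\mathcal O$ be the set of $F\in C^\varkappa$ that are gradients of orientation preserving bi-Lipschitz homeomorphisms $\Phi$ of $\R^d$. It is open in the Banach space of gradients of class $C^\varkappa$.

For $F\in\mathcal O$ and a traceless matrix $L$, we seek periodic $w$ and $\Pi$ with zero mean such that
\begin{equation}\label{percell}
\dv\big[(2\nu\,\Xi^s-\Pi I)\cof F\big]=0,\qquad\cof F\cdot\nabla w=0,\qquad\Xi=L+\nabla w\,F^{-1}.
\end{equation}
In the variable $\Phi(z)$ this is the periodic Stokes problem with viscosity $\nu\circ\Phi^{-1}$. By the Schauder theory for Stokes systems \cite{GM}, the linear operator acting on $(w,\Pi)$ in (\ref{percell}) is an isomorphism from $C^{1+\varkappa}\times C^\varkappa$ onto $\dv C^\varkappa\times C^\varkappa$, all functions $w$, $\Pi$ and the second datum being normalized to have zero mean. Its coefficients depend smoothly on $F$. So the maps
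$$
\mathcal V(F)L=\Xi F,\qquad\bA(F)L=\langle2\nu\,\Xi^s\rangle
$$
are linear in $L$ and locally Lipschitz in $F\in\mathcal O$. If $\det F=1$, then $\bA(F)$ is the usual homogenized tensor of the deformed medium. It acts on $L^s$, it is symmetric, and $\bA(F)\xi\cdot\xi\ge c_0|\xi|^2$ on $\mathbf M$.

The homogenized problem is
\begin{equation}\label{pereff}
\left\{
\begin{array}{l}
\partial_tu-\dv S+\dv(u\otimes u)+\nabla\pi=f,\qquad\dv u=0,\\[2mm]
S_y=\bA(F_y)L_y,\qquad\dot F_y=\mathcal V(F_y)L_y,\qquad F_y(0)=I,
\end{array}\right.
\end{equation}
with the initial and boundary conditions of (\ref{ns}) for $u$.

For $L\in L^1$, the equation $\dot F=\mathcal V(F)L$, $F(0)=I$, has a unique maximal solution in $\mathcal O$, and $\det F=1$ along it. There is $s_0=s_0(\nu)>0$ such that this solution exists at least as long as $\int_0^t|L|\le s_0$. For such histories the tensor $\bA_t[L]=\bA(F(t))$ satisfies
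\begin{equation}\label{mem}
|\bA_t[L]-\bA_t[L']|\le C\int_0^t|L-L'|\,ds .
\end{equation}

\begin{thm}\label{t-per}
{\rm(a)} For every limit point and almost every $y$, the law $S_y=\bA(F_y)L_y$ holds a.e.\ on the whole interval of existence of $F_y$.

{\rm(b)} Suppose that $\partial G\in C^3$, $u_0\in V\cap W^{2,r}(G)$ and $f\in L^r(Q_T)$, where $r>d+2$. Then there is $T_0>0$ such that {\rm(\ref{pereff})} has a solution
$$
u^*\in\mathbb W=L^r(0,T_0;W^{2,r})\cap W^{1,r}(0,T_0;L^r),
$$
and every family of weak solutions of {\rm(\ref{ns})} converges to $u^*$ in $L^2(Q_{T_0})$.
\end{thm}

\begin{proof}
(a) Suppose that $F_y$ exists on $[0,T_1]$. Choose continuous traceless $L^k\to L_y$ in $L^2(0,T_1)$. For large $k$ the corresponding solutions $F^k$ exist on $[0,T_1]$, and they converge uniformly to $F_y$. They define cell flows of bounded size, with $\langle\Xi^k\rangle=L^k$ and $\sigma^k=\bA(F^k)L^k$. It remains to apply Theorem \ref{t-gen}.

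(b) We use maximal regularity for the generalized Stokes system \cite{So,BP}. For a constant symmetric positive definite tensor $\bA_0$, and for $g\in L^r$, the no-slip problem
$$
\partial_tv-\dv(\bA_0Dv)+\nabla\pi=g,\qquad\dv v=0,\qquad v(0)=u_0
$$
has a unique solution in $\mathbb W$. It satisfies $\|v\|_{\mathbb W}\le C_0(\|g\|_{L^r}+\|u_0\|_{W^{2,r}})$, with $C_0$ independent of $T_0\le1$. We take $\bA_0=\bA(I)$ and $R=C_0(\|f\|_{L^r}+\|u_0\|_{W^{2,r}}+1)$.

Let $\mathcal B$ be the set of solenoidal $w$ with $w|_{\partial G}=0$, $w(0)=u_0$ and $\|w\|_{\mathbb W}\le R$. It is convex and compact in $C([0,T_0];C^1(\overline G))$, and bounded there uniformly in $T_0$. For small $T_0$, the flow $X^w$ of each $w\in\mathcal B$ is uniformly bi-Lipschitz, and $T_0\|\nabla w\|_{L^\infty}\le s_0/2$. Define
$$\bA^w(t,X^w(t,y))=\bA_t[\nabla w(\cdot,X^w(\cdot,y))].$$
By (\ref{mem}), applied also to difference quotients in $y$,
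$$
|\bA^w-\bA_0|\le CT_0,\qquad\|\nabla\bA^w(t)\|_{L^r}\le C\int_0^t\|w\|_{W^{2,r}}ds\le CT_0^{1-1/r}.
$$
Hence $g=f+\dv\big((\bA^w-\bA_0)Dw-w\otimes w\big)$ satisfies $\|g-f\|_{L^r}\le CT_0^{1/r}$. For small $T_0$ the map $w\mapsto v$ therefore sends $\mathcal B$ into itself. It is continuous, because convergence in $\mathcal B$ implies weak convergence of $g$ in $L^r$. Schauder's theorem gives a solution $u^*$. We mark with an asterisk its flow, its histories, its tensor and its stress.

Let $(u,S)$ be a limit point, and put $U=u-u^*$. The energy inequality for $u$, combined in the usual way with the equations for $u$ and $u^*$, gives
\begin{equation}\label{rel}
\frac12\|U(t)\|_{L^2}^2+\int_{Q_t}(S-S^*)\cdot DU\le C\int_{Q_t}|U|^2 .
\end{equation}
Put
$$
\mu(t,y)=\int_0^t|L_y-L_y^*|\,ds+\big|\bA^*(t,X(t,y))-\bA^*(t,X^*(t,y))\big| .
$$
We claim that at the point $(t,X(t,y))$
\begin{equation}\label{coer}
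(S-S^*)\cdot DU\ge\frac{c_0}2|DU|^2-C\mu^2 .
\end{equation}
If $\mu\le s_0/2$, then $S=\bA_t[L_y]Du$ by (a), and $|\bA_t[L_y]-\bA^*|\le C\mu$ by (\ref{mem}). This gives (\ref{coer}), since $Du^*$ is bounded. If $\mu>s_0/2$, Lemma \ref{l-lim} bounds the left-hand side from below by $\frac{c_0}2|DU|^2-C$, which again gives (\ref{coer}).

Since $u^*$ is Lipschitz in $x$, for $s\le t$ we have
$$
|X-X^*|(s,y)\le C\zeta(t,y),\qquad\zeta(t,y)=\int_0^t|U(s,X(s,y))|\,ds .
$$
Apply (\ref{haj}) to Sobolev extensions of $\nabla u^*$ and $\bA^*$. This gives
$$
\mu(t,y)\le\int_0^t|\nabla U(s,X(s,y))|\,ds+k(t,y)\zeta(t,y),\qquad\sup_t\|k(t)\|_{L^r}\le C .
$$
As $r>d$, the space $V$ is embedded in $L^{2r/(r-2)}$. So the H\"older and Korn inequalities yield $\|\mu(t)\|_{L^2}^2\le C\int_{Q_t}|DU|^2$. Now (\ref{rel}), (\ref{coer}) and Gronwall's inequality give $U=0$ on $(0,T_0)$. Thus all limit points coincide with $u^*$ on this interval.
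\end{proof}

\begin{remark}
We do not know whether periodic cell flows stay regular for arbitrarily large accumulated strain. For general random media that are not layered, the correctors need not have bounded gradients, and Theorem \ref{t-gen} then does not identify the limit. These cases, and transported variable exponents, are left open.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AMY} S. Antontsev, A. Meirmanov, V. Yurinsky, Homogenization of Stokes-type equations with variable viscosity, Siberian Adv. Math. 8 (1998).

\bibitem{BP} D. Bothe, J. Pr\"uss, $L_p$-theory for a class of non-Newtonian fluids, SIAM J. Math. Anal. 39 (2007).

\bibitem{BH} D. Bresch, M. Hillairet, A compressible multifluid system with new physical relaxation terms, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem{CDL} G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, J. Reine Angew. Math. 616 (2008).

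\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989).

\bibitem{DG} M. Duerinckx, A. Gloria, Corrector equations in fluid mechanics: effective viscosity of colloidal suspensions, Arch. Ration. Mech. Anal. 239 (2021).

\bibitem{Er} J. L. Ericksen, Anisotropic fluids, Arch. Ration. Mech. Anal. 4 (1960).

\bibitem{FMP} I. Fonseca, S. M\"uller, P. Pedregal, Analysis of concentration and oscillation effects generated by gradients, SIAM J. Math. Anal. 29 (1998).

\bibitem{GM} M. Giaquinta, G. Modica, Non linear systems of the type of the stationary Navier--Stokes system, J. Reine Angew. Math. 330 (1982).

\bibitem{Ha} P. Haj\l asz, Sobolev spaces on an arbitrary metric space, Potential Anal. 5 (1996).

\bibitem{HS} R. M. H\"ofer, R. Schubert, The influence of Einstein's effective viscosity on sedimentation at very small particle volume fraction, Ann. Inst. H. Poincar\'e C 38 (2021).

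\bibitem{JLL} J.-L. Lions, Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires, Dunod, 1969.

\bibitem{PL} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 1, Oxford University Press, 1996.

\bibitem{LM} P.-L. Lions, N. Masmoudi, Global solutions for some Oldroyd models of non-Newtonian flows, Chinese Ann. Math. Ser. B 21 (2000).

\bibitem{MDMH} H.-B. M\"uhlhaus, F. Dufour, L. Moresi, B. Hobbs, A director theory for visco-elastic folding instabilities in multilayered rock, Int. J. Solids Struct. 39 (2002).

\bibitem{NP} A. Nouri, F. Poupaud, An existence theorem for the multifluid Navier--Stokes problem, J. Differential Equations 122 (1995).

\bibitem{PZ} A. Piatnitski, V. Zhikov, Homogenization of random Navier--Stokes-type system for electrorheological fluid, J. Differential Equations 260 (2016).

\bibitem{Sa} S. A. Sazhenkov, The Tartar equation for homogenization of a model of the dynamics of fine-dispersion mixtures, Siberian Math. J. 42 (2001).

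\bibitem{Se} D. Serre, Variations de grande amplitude pour la densit\'e d'un fluide visqueux compressible, Physica D 48 (1991).

\bibitem{So} V. A. Solonnikov, $L_p$-estimates for solutions to the initial boundary-value problem for the generalized Stokes system in a bounded domain, J. Math. Sci. 105 (2001).

\bibitem{Ta} L. Tartar, The General Theory of Homogenization, Springer, 2009.

\bibitem{Zh} V. V. Zhikov, Homogenization of a Navier--Stokes-type system for electrorheological fluid, Complex Var. Elliptic Equ. 56 (2011).

\end{thebibliography}

\end{document}
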